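\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\de}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RW}{\mathrm W}
\newcommand{\RL}{\mathrm L}
\newcommand{\RC}{\mathrm C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CU}{\mathcal U}
\newcommand{\en}{\mathsf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
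\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title{Sharp Steklov bounds for Euclidean domains\\ of prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Karpukhin and J.~Lagac\'e showed by boundary homogenisation that planar domains of a given topology saturate the best upper bound for normalised Steklov eigenvalues of surfaces with that topology. We study the same optimisation problem in $\R^d$, $d\ge3$, and solve it for the first two eigenvalues, in every dimension and for every topology. The main step is to find the sharp constants in dimensions $3\le d\le6$, which were left open by D.~Vinokurov. They are given by the energy of a smooth harmonic map from the ball to $\Sp^d$. We also extend the flexibility theorem of Karpukhin and Lagac\'e, for $d\ge3$, from boundary densities to all admissible measures. It follows that, for each eigenvalue, the best bound does not depend on the diffeomorphism type of the domain.
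\end{abstract}

\section{Introduction, main results and setting}

\subsection{Optimisation of Steklov eigenvalues}

Let $\Omega$ be a bounded domain with non-empty Lipschitz boundary in a complete Riemannian manifold of dimension $d$. The Steklov problem
\[
\begin{cases}\Delta u=0&\text{in }\Omega,\\ \del_\nu u=\sigma u&\text{on }\del\Omega\end{cases}
\]
has eigenvalues $0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\dotsb$. They are a special case of the eigenvalues $\lambda_k(\Omega,\mu)$ of the Dirichlet integral relative to an admissible measure $\mu$ on $\bar\Omega$ (see Section~\ref{sec:var}), the measure being the boundary area. We use the normalisations
\[
\bar\sigma_k(\Omega)=\sigma_k(\Omega)\frac{\CH^{d-1}(\del\Omega)}{|\Omega|^{1-2/d}},\qquad
\bar\lambda_k(\Omega,\mu)=\lambda_k(\Omega,\mu)\frac{\mu(\bar\Omega)}{|\Omega|^{1-2/d}}.
\]
The reasons for this choice are explained in \cite{GKL,KM}, and \cite{CGGS} surveys the subject. Our concern is the best upper bound for $\bar\sigma_k$ among Euclidean domains of a given topology.

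In the plane, Weinstock \cite{Weinstock} proved that $\bar\sigma_1\le2\pi$ for simply connected domains, while the supremum of $\bar\sigma_k$ over all domains is $8\pi k$ \cite{GKL}. Karpukhin and Lagac\'e \cite[Theorem 1.1]{KL} identified the supremum over planar domains with $b$ boundary components with the supremum over all Riemannian surfaces of genus zero with $b$ boundary components. By \cite{FS16}, this gives the sharp bound for $\bar\sigma_1$ on doubly connected domains.

Our first result is the counterpart of their theorem in higher dimensions. Put
\[
\Lambda_k(d)=\sup_{\Omega,\,\mu}\bar\lambda_k(\Omega,\mu),
\]
where $\Omega$ runs over all bounded open subsets of $\R^d$ with Lipschitz boundary, connected or not, and $\mu$ over all admissible measures on $\bar\Omega$.

\begin{theorem}\label{thm:topology}
Let $d\ge3$ and let $\Omega_0\subset\R^d$ be a smooth bounded domain. For every $k\ge1$,
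\[
\sup_\Omega\bar\sigma_k(\Omega)=\Lambda_k(d),
\]
where $\Omega$ runs over the smooth bounded domains in $\R^d$ diffeomorphic to $\Omega_0$.
\end{theorem}

It remains to compute $\Lambda_k(d)$. Let $\omega_d$ be the volume of the unit ball $\B\subset\R^d$. Using the singular harmonic map $x/|x|$, Vinokurov \cite{Vin} recently proved that
\begin{equation}\label{eq:vin}
\Lambda_k(d)\le\frac{d(d-1)}{d-2}(k\omega_d)^{2/d},\qquad k=1,2.
\end{equation}
He showed that equality holds for $d\ge7$, and that $\bar\sigma_k(\Omega)$ is always strictly below the right-hand side. For $3\le d\le6$ the bound is not sharp. He asked whether the ball is still optimal for $k=1$ in these dimensions, and suggested looking for a smooth harmonic map which realises the maximum.

Our main theorem answers this question and settles the case $k=2$ as well. Consider
\begin{equation}\label{eq:ode}
u''+\frac{d-1}{r}u'+\frac{d-1}{r^2}\sin u\cos u=0,\qquad u(0)=-\frac\pi2,\quad u'(0)>0.
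\end{equation}
This is the equation for rotationally symmetric harmonic maps $\R^d\to\Sp^d$, studied by J\"ager and Kaul \cite{JK}. Its solution is unique up to dilation of $r$. For $3\le d\le6$ it oscillates around $0$. We then place its first critical point at $r=1$ and set
\[
m_d=u(1)\in(0,\pi/2),\qquad e(r)=u'(r)^2+\frac{d-1}{r^2}\cos^2u(r)\quad(0<r\le1).
\]
For $d\ge7$ we set $m_d=0$.

\begin{theorem}\label{thm:sharp}
Let $3\le d\le6$ and $k\in\{1,2\}$. Then
\[
\Lambda_k(d)=\frac{d(d-1)}{d-2}\cos^2(m_d)\,(k\omega_d)^{2/d}.
\]
The supremum is attained by $k$ disjoint copies of $(\B,e(|x|)\de x)$. For $k=1$ this is the only maximiser, up to similarities and multiplication of the measure by a constant.
\end{theorem}

Combining the two theorems with the results of \cite{Vin} for $d\ge7$, we obtain the following.

\begin{cor}\label{cor:steklov}
Let $d\ge3$ and $k\in\{1,2\}$. Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
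\[
\bar\sigma_k(\Omega)<\frac{d(d-1)}{d-2}\cos^2(m_d)\,(k\omega_d)^{2/d}.
\]
The constant is optimal within each diffeomorphism class of smooth bounded domains.
\end{cor}

\begin{remark}
The upper bounds in Theorem~\ref{thm:sharp} use only the Rayleigh principle and the absence of atoms. By the variational characterisation in \cite[Section 2]{Vin}, they hold for the wider class of domains and measures in which the question was posed there. We do not determine $\Lambda_k(d)$ for $k\ge3$.
\end{remark}

As in \cite{Vin}, the upper bounds rest on the centring and mass transplantation argument of Weinberger \cite{Weinberger} and, for $k=2$, on the folding method of \cite{GNP,BH,FL}. The new difficulty is that the trial maps have $d+1$ components. For $k=1$, dilations supply the missing parameter. For $k=2$ there are $2d+2$ orthogonality conditions, while folds, translations and dilations give only $2d+1$ parameters. We therefore fold only the direction of the first $d$ components. The last component is built from two copies of the solution of \eqref{eq:ode} at independent scales, and most of the work lies in estimating their interaction.

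\subsection{Flexibility of the Steklov spectrum}

Bucur and Nahon \cite{BN} in the plane, and Karpukhin and Lagac\'e \cite[Theorem 1.5]{KL} on manifolds, showed that a density on $\del\Omega$ can be simulated by perturbing the boundary, without changing the topology. Interior densities can be simulated by perforation \cite{GHL,GL,GKL}, at the price of many new boundary components. Theorem~\ref{thm:topology} comes from the fact that, for $d\ge3$, every admissible measure can be reached with no change of topology.

\begin{theorem}\label{thm:flex}
Let $\Omega$ be a bounded domain with non-empty Lipschitz boundary in a complete Riemannian manifold of dimension $d\ge3$, and let $\mu$ be admissible. Let $\CU\subset\bar\Omega$ be a relatively open set containing $\del\Omega\cup\supp\mu$, all of whose components meet $\del\Omega$. Then there are smooth domains $\Omega_j\subset\Omega$ such that
\begin{enumerate}
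\item $\bar\Omega\setminus\Omega_j\subset\CU$ and $|\Omega\setminus\Omega_j|\to0$;
\item $\bar\sigma_k(\Omega_j)\to\bar\lambda_k(\Omega,\mu)$ for every $k$;
\item $\Omega_j$ is homeomorphic to $\Omega$, and diffeomorphic to it if $\del\Omega$ is smooth.
\end{enumerate}
If $\CU=\bar\Omega$, and $\Omega$ is obtained from a smooth domain $\widehat\Omega$ with non-empty boundary by deleting finitely many disjoint closed balls, one may require instead that $\Omega_j$ be diffeomorphic to $\widehat\Omega$.
\end{theorem}

When $\mu$ is carried by $\del\Omega$, the set $\CU$ can be an arbitrarily thin collar, and one recovers \cite[Theorem 1.5]{KL} for $d\ge3$. The proof combines the two homogenisation procedures just mentioned with the removal of thin tubes, which was introduced in this context by Fraser and Schoen \cite{FS19} and developed by Hong \cite{Hong}.

\subsection{Plan of the paper}

In Section~\ref{sec:first} we deduce Theorem~\ref{thm:topology} from Theorem~\ref{thm:flex}, study equation \eqref{eq:ode}, and prove Theorem~\ref{thm:sharp} for $k=1$. Section~\ref{sec:second} treats $k=2$ and Corollary~\ref{cor:steklov}. Theorem~\ref{thm:flex} is proved in Section~\ref{sec:flex}. It is not used in the proof of Theorem~\ref{thm:sharp}.

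\subsection{Notation}

Domains are connected, and two domains are called homeomorphic or diffeomorphic when their closures are. We write $|\Omega|$ for volume, $B(c,R)$ for an open ball, $B_R=B(0,R)$ and $t_\pm=\max(\pm t,0)$. A dot denotes the operator $r\frac{\mathrm d}{\mathrm dr}$. For $3\le d\le 6$ we abbreviate
\[
n=d-1,\quad m=m_d,\quad\kappa=n\cos^2m,\quad T=\cot^2m,\quad I=\int_\B\frac{\mathrm dx}{|x|^2}=\frac{d\omega_d}{d-2},\quad E=\kappa I.
\]

\section{Harmonic maps and the first eigenvalue}\label{sec:first}

\subsection{Variational eigenvalues}\label{sec:var}

We use the framework of \cite{GKL}. A non-zero finite Radon measure $\mu$ on $\bar\Omega$ is \emph{admissible} if the natural map $\RC^\infty(\bar\Omega)\to\RL^2(\mu)$ extends to a compact operator on $\RW^{1,2}(\Omega)$. Such a measure has no atoms, because points have zero capacity. Its eigenvalues are
\[
\lambda_k(\Omega,\mu)=\inf_F\sup_{f\in F\setminus\{0\}}\frac{\int_\Omega|\nabla f|^2}{\int f^2\de\mu},
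\]
where $F$ runs over the $(k+1)$-dimensional subspaces of $\RW^{1,2}(\Omega)$ which inject into $\RL^2(\mu)$. There are corresponding $\RL^2(\mu)$-orthonormal eigenfunctions $f_0,f_1,\dotsc$, with $f_0$ a positive constant.

Let $V\in\RW^{1,2}(\Omega;\Sp^d)$ be continuous on $\bar\Omega$ outside a finite set, and suppose that $\int Vf_j\de\mu=0$ for all $j<k$. Summing the Rayleigh principle over the components of $V$ gives
\begin{equation}\label{eq:rayleigh}
\lambda_k(\Omega,\mu)\,\mu(\bar\Omega)\le\int_\Omega|\nabla V|^2.
\end{equation}
If equality holds, each component of $V$ lies in the eigenspace of $\lambda_k(\Omega,\mu)$. By scaling, the upper bound in Theorem~\ref{thm:sharp} is the statement that
\begin{equation}\label{eq:goal}
\lambda_k(\Omega,\mu)\,\mu(\bar\Omega)\le kE\qquad\text{whenever }|\Omega|=k\omega_d,\quad k=1,2.
\end{equation}

\subsection{Prescribing the topology}

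\begin{proof}[Proof of Theorem~\ref{thm:topology}, assuming Theorem~\ref{thm:flex}]
The supremum is at most $\Lambda_k(d)$ by definition. Conversely, fix a pair $(\Omega,\mu)$ and $\eps>0$. Let $\widehat\Omega$ be a translated and dilated copy of $\Omega_0$ containing $\bar\Omega$. By Vitali's covering theorem, we can delete from $\widehat\Omega$ finitely many disjoint closed balls contained in $\widehat\Omega\setminus\bar\Omega$, so that the remaining domain $\Omega'$ satisfies $|\Omega'|\le|\Omega|+\eps$. Restricting functions to $\Omega$ shows that $\mu$ is admissible on $\Omega'$ and that $\lambda_k(\Omega',\mu)\ge\lambda_k(\Omega,\mu)$. By the last assertion of Theorem~\ref{thm:flex}, $\bar\lambda_k(\Omega',\mu)$ is a limit of values of $\bar\sigma_k$ on domains diffeomorphic to $\Omega_0$. Now let $\eps\to0$.
\end{proof}

\subsection{The radial profile}

From here to the end of Section~\ref{sec:second} we assume $3\le d\le6$. In the variable $\log r$, equation \eqref{eq:ode} is that of a damped pendulum (compare \cite{JK}):
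\begin{equation}\label{eq:pendulum}
\ddot u+(d-2)\dot u+n\sin u\cos u=0.
\end{equation}
The equilibrium $(u,\dot u)=(-\pi/2,0)$ is a saddle with exponents $1$ and $-n$. Our solution is a branch of its unstable manifold, so $u+\pi/2$ and $\dot u$ are $O(r)$ as $r\to0$. The amplitude $A=(\dot u^2+n\sin^2u)^{1/2}$ satisfies
\begin{equation}\label{eq:amplitude}
A\dot A=-(d-2)\dot u^2,\qquad A(0)=\sqrt n.
\end{equation}
Hence $|u|<\pi/2$ for $r>0$, and the trajectory tends to $(0,0)$. This equilibrium is a focus, since $(d-2)^2<4n$. Thus $\dot u$ has a first zero, which we have placed at $r=1$. There $\ddot u\le0$ and $u\ne0$, so $m=u(1)>0$. Let $a_*$ be the only zero of $u$ in $(0,1)$.

Set $U=u$ on $[0,1]$ and $U=m$ on $[1,\infty]$. From now on $A$ and $e$ are computed from $U$, so that $A=\sqrt n\sin m$ and $e=\kappa/r^2$ for $r\ge1$. Identity \eqref{eq:amplitude} remains true for $U$. The map
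\[
\Phi(x)=\Big(\cos U(|x|)\frac{x}{|x|},\ \sin U(|x|)\Big)\in\Sp^d
\]
is Lipschitz on $\R^d$, with $|\nabla\Phi|^2=e(|x|)$.

\begin{lemma}\label{lem:profile}
The function $e$ is strictly decreasing on $(0,\infty)$, and
\begin{equation}\label{eq:monotone}
\int_{B_R}e(|x|)\de x=IR^{d-2}\big(n-A(R)^2\big)\le ER^{d-2},
\end{equation}
with equality on the right if and only if $R\ge1$.
\end{lemma}

\begin{proof}
For $r<1$, equation \eqref{eq:pendulum} gives
\[
r^2\dot e=-2n\big[(\dot u+\sin u\cos u)^2+\cos^4u\big]<0,
\]
and for $r\ge1$ we have $e=\kappa/r^2$. The identity in \eqref{eq:monotone} is the usual monotonicity formula. Indeed, by \eqref{eq:amplitude}, the derivative of $r^{d-2}(n-A^2)$ is $(d-2)r^{d-1}e$. Finally, $A$ decreases strictly on $(0,1]$, and $n-A^2=\kappa$ on $[1,\infty)$.
\end{proof}

The next estimates are needed only for the second eigenvalue.

\begin{lemma}\label{lem:small}
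We have $A(a_*)^2\ge2n\sin^2m$. Moreover, $T+1=1/\sin^2m$ is larger than $10.5$, $80$, $10^3$, $10^5$ for $d=3,4,5,6$ respectively.
\end{lemma}

\begin{proof}
On $(0,1]$ write $\sqrt n\sin u=-A\cos\vartheta$ and $\dot u=A\sin\vartheta$, with $\vartheta\in(0,\pi]$. The angle $\vartheta$ tends to $0$ as $r\to0$, and equals $\pi/2$ at $a_*$ and $\pi$ at $1$. With $\gamma=(d-2)/\sqrt n\in[2^{-1/2},2)$, we have
\[
\dot A/A=-\sqrt n\,\gamma\sin^2\vartheta,\qquad
\dot\vartheta=\sqrt n\,(\cos u-\gamma\sin\vartheta\cos\vartheta)\le\sqrt n\,(1-\gamma\sin\vartheta\cos\vartheta).
\]
It follows that
\[
\log A+\int_0^\vartheta\frac{\gamma\sin^2t}{1-\gamma\sin t\cos t}\de t
\]
is a non-increasing function of $r$. The integral over $[\pi/2,\pi]$ is at least $\pi\gamma/(4+2\gamma)>\frac12\log2$, which proves the first claim. The integral over $[0,\pi]$ equals $\pi\gamma/\sqrt{4-\gamma^2}$. Therefore $1/\sin^2m=A(0)^2/A(1)^2$ is at least $\exp(2\pi/\sqrt7)$, $\exp(\sqrt2\pi)$, $\exp(6\pi/\sqrt7)$, $\exp(4\pi)$ respectively. These numbers exceed the stated ones.
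\end{proof}

\subsection{Optimisation of the first eigenvalue}

\begin{lemma}\label{lem:ball}
We have $\lambda_1(\B,e\de x)=1$. Consequently, $k$ disjoint copies of $(\B,e\de x)$ give equality in \eqref{eq:goal}.
\end{lemma}

\begin{proof}
The weight $e$ is bounded and positive. By \eqref{eq:pendulum} and $u'(1)=0$, the map $\Phi$ solves $-\Delta\Phi=e\Phi$ in $\B$ with Neumann boundary conditions. Separate variables. The radial eigenfunction $\sin U$ changes sign exactly once, so $1$ is the first non-zero radial eigenvalue. Since $\cos U>0$ for $r>0$, it is also the lowest eigenvalue for spherical harmonics of degree one. Higher degrees give larger eigenvalues. The total mass is $E$ by \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $k=1$]
Let $|\Omega|=\omega_d$ and $\bar\Omega\subset B_L$. Put $\Phi_{c,\rho}(x)=\Phi((x-c)/\rho)$ for $\rho>0$, and let $\Phi_{c,0}=(\cos m\frac{x-c}{|x-c|},\sin m)$ be the pointwise limit. Since $\mu$ has no atoms, the vector field
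\[
(c,\rho)\mapsto\int\Phi_{c,\rho}\de\mu\in\R^d\times\R
\]
is continuous on the cylinder $\bar B_L\times[0,2L/a_*]$. When $|c|=L$, its $\R^d$-component has negative scalar product with $c$. Its last component is positive for $\rho=0$ and negative for $\rho=2L/a_*$. The field thus points inwards along the boundary, and by Brouwer's theorem it vanishes at an interior point $(c,\rho)$. By \eqref{eq:rayleigh} and Lemma~\ref{lem:profile},
\[
\lambda_1(\Omega,\mu)\mu(\bar\Omega)\le\int_\Omega|\nabla\Phi_{c,\rho}|^2\le\int_{B(c,1)}|\nabla\Phi_{c,\rho}|^2=\rho^{d-2}\int_{B_{1/\rho}}e\le E.
\]

Suppose that equality holds. Then $\Omega=B(c,1)$, $\rho\le1$, and the components of $\Phi_{c,\rho}$ are eigenfunctions. Testing their equation against $\chi\Phi_{c,\rho}$, with $\chi\in\RC^\infty(\bar\Omega)$, gives $\lambda_1\mu=|\nabla\Phi_{c,\rho}|^2\de x$. If $\rho<1$, the last component is a non-zero constant on a shell where $\mu$ has positive density, which contradicts its equation. Hence $\rho=1$.
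\end{proof}

\section{The second eigenvalue}\label{sec:second}

We first describe the trial functions and state the bound on their energy. Assuming it, we finish the proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:steklov}. We then reduce the energy bound to two inequalities of elementary geometry, which are proved last.

\subsection{Trial functions with two centres}\label{sec:trial}

Given $c_1,c_2\in\R^d$, put
\[
\ell=\tfrac12|c_1-c_2|,\qquad b=\min(1,2\ell^{d-2}),\qquad r_i=|x-c_i|,\qquad r=\min(r_1,r_2).
\]
Let $\Sigma\subset\R^3$ be the boundary of the prism $\{|\theta_0|\le1,\ |\theta_1|+|\theta_2|\le1\}$. For $\theta\in\Sigma$ and $i=1,2$, define
\[
a_i=(b|\theta_i|)^{1/(d-2)},\qquad\rho_i=a_i/a_*,\qquad U_i=U(r_i/\rho_i),\qquad w=\min(U_1,U_2),
\]
where $U_i\equiv m$ if $\rho_i=0$. We have $a_i\le1$ and, by concavity, $a_1+a_2\le2(b/2)^{1/(d-2)}\le2\ell$. So the balls $K_i=B(c_i,a_i)=\{U_i<0\}$ are disjoint, and $w=U_i$ on $K_i$. Set
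\[
h=\theta_0(\sin w)_+-\sum_{i=1}^2\sgn(\theta_i)(\sin U_i)_-,\qquad
\en=\frac{|\nabla h|^2}{1-h^2}+n\,\frac{1-h^2}{r^2}.
\]
The function $h$ is Lipschitz, and $|h|<1$ away from the centres. It is odd in $\theta$, and it is unchanged when $(c_1,\theta_1)$ and $(c_2,\theta_2)$ are exchanged. For fixed $x$, the value $h(x)$ is continuous in $(c_1,c_2,\theta)$ as long as $x\notin\{c_1,c_2\}$. The signs cause no discontinuity, since $K_i$ shrinks to its centre as $\theta_i\to0$.

\begin{prop}\label{prop:energy}
For all $c_1,c_2\in\R^d$, all $\theta\in\Sigma$ and every measurable set $\Omega\subset\R^d$ with $|\Omega|=2\omega_d$, we have $\int_\Omega\en\le2E$.
\end{prop}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $k=2$, assuming Proposition~\ref{prop:energy}]
Let $|\Omega|=2\omega_d$ and $\bar\Omega\subset B_L$. For $\xi\in\bar\B\setminus\{0\}$, put $\nu=\xi/|\xi|$ and $\tau=|\xi|^{-1}-1$. Let
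\[
\pi_\xi(x)=x-2(x\cdot\nu-\tau)_+\nu
\]
be the fold along the hyperplane $\{x\cdot\nu=\tau\}$. Given $c\in\bar B_L$, let $c_1=c$ and let $c_2$ be its mirror image in this hyperplane. For $\theta\in\Sigma$, take $h$ as in Section~\ref{sec:trial} and define
\[
W=\frac{\pi_\xi(x)-c}{|\pi_\xi(x)-c|},\qquad V=\big(\sqrt{1-h^2}\,W,\ h\big)\in\Sp^d.
\]
Since $|\pi_\xi(x)-c|$ equals $r_1$ or $r_2$, we have $0<|\nabla W|^2\le n/r^2$, and so $0<|\nabla V|^2\le\en$ almost everywhere. By \eqref{eq:rayleigh}, Proposition~\ref{prop:energy} and Lemma~\ref{lem:ball}, it suffices to find a zero of $F=(F_0,F_1,F_2)$, where
\[
F_j=\int\sqrt{1-h^2}\,Wf_j\de\mu\in\R^d\quad(j=0,1),\qquad F_2=\Big(\int hf_0\de\mu,\int hf_1\de\mu\Big)\in\R^2.
\]

For small $|\xi|$ we have $b=1$, while $\pi_\xi(x)=x$ and $U_2=m$ on $B_L$. Then $F$ does not depend on $\xi$. By dominated convergence, $F$ is therefore a continuous function of $(\xi,c,\theta)\in\bar\B\times\bar B_L\times\Sigma$. Write $R_\xi$ for the reflection in $\xi^\perp$, and $\theta'=(\theta_0,\theta_2,\theta_1)$. Then:
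\begin{enumerate}
\item[(a)] $F(\xi,c,-\theta)=(F_0,F_1,-F_2)(\xi,c,\theta)$, because $h$ is odd in $\theta$.
\item[(b)] If $|\xi|=1$, then $F(-\xi,R_\xi c,\theta')=(R_\xi F_0,R_\xi F_1,F_2)(\xi,c,\theta)$, because $\pi_{-\xi}=R_\xi\pi_\xi$ and the two centres are exchanged.
\item[(c)] If $|c|=L$, then $F_0\cdot c<0$, because $|\pi_\xi(x)|\le|x|<L$ on $\bar\Omega$.
\end{enumerate}

Identify $\Sigma$ with $\Sp^2$ by radial projection. The map $(\xi,c,\pm\theta)\mapsto(-\xi,R_\xi c,\pm\theta')$ is a free involution of the face $\{|\xi|=1\}$ of $\bar\B\times\bar B_L\times\R\mathrm P^2$. Gluing this face to itself by the involution yields a compact manifold $X$ of dimension $2d+2$, with boundary $\{|c|=L\}$. The linear maps in (a) and (b) define a vector bundle of rank $2d+2$ over $X$, of which $F$ is a section. Another section is
\[
\widetilde F(\xi,c,\theta)=\big(-c,\ \xi,\ (1-|\xi|^2)(\theta_1,\theta_2)\big).
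\]
It has exactly one zero in $X$, at $\xi=c=0$, $\theta=\pm(1,0,0)$, and this zero is non-degenerate. By (c), the linear homotopy from $\widetilde F$ to $F$ has no zero on $\del X$. The number of zeros modulo $2$ is invariant under such homotopies, so $F$ must vanish somewhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steklov}]
For $d\ge7$, combine Theorem~\ref{thm:topology} with the results of \cite{Vin} quoted after \eqref{eq:vin}. For $3\le d\le6$, Theorems~\ref{thm:topology} and~\ref{thm:sharp} give everything except strictness. In case of equality, the trial map $V$ used above ($V=\Phi_{c,\rho}$ if $k=1$) would consist of Steklov eigenfunctions. Then $2|\nabla V|^2=\Delta|V|^2=0$ in $\Omega$, whereas $|\nabla V|>0$ almost everywhere.
\end{proof}

\subsection{The energy estimate}

Let $P_1=\{r_1<r_2\}$ and $P_2=\{r_2<r_1\}$. We measure the overlap of the unit balls around the centres by
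\[
Z(\ell)=\frac1I\int_{\B\cap\{x_1>\ell\}}\big(|x|^{-2}-1\big)\de x.
\]
For $\ell>0$ we have $IZ(\ell)=\int_{P_1}(r_2^{-2}-1)_+$, and for all $\ell\ge0$,
\begin{equation}\label{eq:overlap}
2\omega_d+\int_{\R^d}(r^{-2}-1)_+=2I\big(1-Z(\ell)\big).
\end{equation}
For $\ell>0$, let $p(t)\le\frac12$ be the proportion of the sphere $\{r_2=t\}$ which lies in $P_1$. Let $\phi(t)$ be the mean of $(t^2/r_1^2-1)_+$ over that sphere, and put
\[
\psi(t)=\begin{cases}2Tp(t)(1-t^2)&\text{if }t\le1,\\ (1-p(t))\min\big(2,T(t^2-1)\big)&\text{if }t>1.\end{cases}
\]
The next two lemmas are proved in Section~\ref{sec:geom}.

\begin{lemma}\label{lem:Z}
For all $\ell\ge0$ we have $Z(\ell)\ge(1-b)\sin^2m$.
\end{lemma}

\begin{lemma}\label{lem:interaction}
For all $\ell,R>0$ we have $\int_0^R\phi(t)t^{d-3}\de t\le\int_0^R\psi(t)t^{d-3}\de t$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
For any constant $s>0$,
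\begin{equation}\label{eq:bathtub}
\int_\Omega\en\le2s\omega_d+\int_{\R^d}(\en-s)_+.
\end{equation}
Write $e_i=|\nabla\Phi_{c_i,\rho_i}|^2=|\nabla U_i|^2+nr_i^{-2}\cos^2U_i$. Since $e$ is decreasing,
\begin{equation}\label{eq:core}
\en=e_i+n\cos^2U_i\,(r^{-2}-r_i^{-2})\ge e_i\ge n/a_i^2\ge n\qquad\text{on }K_i.
\end{equation}

\emph{Case 1: $\theta_0=0$.} Here $a_1^{d-2}+a_2^{d-2}=b$, and $\en=n/r^2$ outside $K_1\cup K_2$. Together with \eqref{eq:core}, this gives
\[
(\en-n)_+\le n(r^{-2}-1)_++\sum_i\mathbf 1_{K_i}\big(e_i-nr_i^{-2}\big).
\]
By \eqref{eq:monotone}, the $i$th term of the sum has integral $-IA(a_*)^2a_i^{d-2}$. Using \eqref{eq:bathtub} with $s=n$, \eqref{eq:overlap}, and Lemmas~\ref{lem:small} and~\ref{lem:Z}, we find
\[
\int_\Omega\en\le2nI\big(1-Z(\ell)-b\sin^2m\big)\le2nI\cos^2m=2E.
\]

\emph{Case 2: $|\theta_0|=1$.} Here $\en=|\nabla w|^2+nr^{-2}\cos^2w$. If $\rho_1=\rho_2=0$, then $\en=\kappa/r^2$, and \eqref{eq:bathtub} with $s=\kappa$ and \eqref{eq:overlap} give the claim. By symmetry we may therefore assume $\rho_1\le\rho_2$ and $\rho_2>0$. In particular $\ell>0$.

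Let $G_1=\{\rho_2r_1<\rho_1r_2\}\subset P_1$ and $G_2=\R^d\setminus G_1$. Then $w=U_i$ on $G_i$, and $K_i\subset G_i$. The function $\delta_i=e_i-\kappa r_i^{-2}$ vanishes for $r_i\ge\rho_i$ and has integral zero, by the equality case of \eqref{eq:monotone}. It is non-negative outside $K_i$, where $0\le U_i\le m$. Hence
\begin{equation}\label{eq:delta}
\int_{G_i}\delta_i\le0.
\end{equation}
Next, let $D=n\big(\sin^2m-(\sin U_2)_+^2\big)$. This is a non-negative, non-increasing, compactly supported function of $r_2$, and
\begin{equation}\label{eq:D}
TD\le\kappa,\qquad n\cos^2U_2\le\kappa+D,\qquad r_2^2\delta_2\ge2D\ \text{ outside }K_2.
\end{equation}
For the last inequality, note that outside $K_2$ we have $r_2^2\delta_2=\dot U(r_2/\rho_2)^2+D$, and that $A^2\ge n\sin^2m$ gives $\dot U(r_2/\rho_2)^2\ge D$ there.

On $G_1$ we have $\en=\kappa r^{-2}+\delta_1$. On $G_2$, by \eqref{eq:D},
\[
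\en=e_2+n\cos^2U_2\,(r^{-2}-r_2^{-2})\le\kappa r^{-2}+\delta_2+D(r^{-2}-r_2^{-2}).
\]
We deduce that
\begin{equation}\label{eq:pointwise}
(\en-\kappa)_+\le\kappa(r^{-2}-1)_++\delta_i+D(r^{-2}-r_2^{-2})\qquad\text{on }G_i.
\end{equation}
Indeed, on $G_i\setminus K_i$ the right-hand side is non-negative, and on $K_i$ we have $\en\ge\kappa$ by \eqref{eq:core}. On $P_2\cap\{r_2>1\}$, which does not meet $K_2$, the right-hand side of \eqref{eq:pointwise} is $\delta_2$. There \eqref{eq:D} gives the better bound
\[
(\en-\kappa)_+=\delta_2-\min\big(\delta_2,\kappa(1-r_2^{-2})\big)\le\delta_2-Dr_2^{-2}\min\big(2,T(r_2^2-1)\big).
\]
Insert these bounds in \eqref{eq:bathtub} with $s=\kappa$, and use \eqref{eq:overlap} and \eqref{eq:delta}:
\begin{align*}
\int_\Omega\en-2E&\le\int_{P_1}D(r_1^{-2}-r_2^{-2})-2\kappa\int_{P_1}(r_2^{-2}-1)_+\\
&\qquad-\int_{P_2\cap\{r_2>1\}}Dr_2^{-2}\min\big(2,T(r_2^2-1)\big)\\
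&\le d\omega_d\int_0^\infty D(t)\big(\phi(t)-\psi(t)\big)t^{d-3}\de t.
\end{align*}
The second step uses $\kappa\ge TD$ and polar coordinates around $c_2$. The superlevel sets of $D$ are intervals starting at $0$, so the last integral is non-positive by Lemma~\ref{lem:interaction}.

\emph{Case 3: $0<|\theta_0|<1$.} Here $|\theta_1|+|\theta_2|=1$, so both $(0,\theta_1,\theta_2)$ and $(1,\theta_1,\theta_2)$ belong to $\Sigma$. On $K_1\cup K_2$ the density $\en$ does not depend on $\theta_0$. Elsewhere,
\[
\en=\frac{\theta_0^2\cos^2w}{1-\theta_0^2\sin^2w}|\nabla w|^2+n\,\frac{1-\theta_0^2\sin^2w}{r^2}
\]
is a convex function of $\theta_0^2$. The claim follows from the first two cases.
\end{proof}

\subsection{Two geometric inequalities}\label{sec:geom}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
We may assume $b=2\ell^{d-2}<1$. The line $1-2s$ is tangent at $s=\frac13$ to the convex function $\frac{27}{16}(1-s)^4$, so
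\begin{equation}\label{eq:tangent}
1-b\le\tfrac{27}{16}(1-\ell^{d-2})^4.
\end{equation}
For $d=3$,
\begin{equation}\label{eq:Z3}
Z(\ell)=\frac12\int_\ell^1\Big(1-\frac\ell t\Big)(1-t^2)\de t\ge\int_\ell^1(t-\ell)(1-t)\de t=\frac{(1-\ell)^3}6,
\end{equation}
whence $1-b\le\frac{81}8Z(\ell)$. For $d=4,5,6$, use $|x|^{-2}-1\ge1-|x|^2$ and slice by hyperplanes:
\[
Z(\ell)\ge\frac{2\omega_{d-1}}{(d+1)I}\int_\ell^1t(1-t^2)^{\frac{d+1}2}\de t=\frac{2\omega_{d-1}}{(d+1)(d+3)I}(1-\ell^2)^{\frac{d+3}2}.
\]
The coefficient equals $\frac8{105\pi}$, $\frac3{128}$, $\frac{64}{945\pi}$ respectively, and always exceeds $\frac1{47}$. Moreover $1-\ell^{d-2}\le\frac{d-2}2(1-\ell^2)$, and $1-\ell^2>\frac14$ if $d=6$. So \eqref{eq:tangent} gives $1-b\le CZ(\ell)$ with $C=80$, $402$, $2538$ respectively. In all four dimensions the constant is smaller than $1/\sin^2m$, by Lemma~\ref{lem:small}.
\end{proof}

We turn to Lemma~\ref{lem:interaction}. Both $p$ and $\phi$ vanish for $t\le\ell$. For $t>\ell$ put $y=\ell/t$. If $z$ is the cosine of the angle between $x-c_2$ and $c_1-c_2$, then $r_1^2=t^2(1-4y(z-y))$ on $\{r_2=t\}$. With $j=(d-3)/2$ and $1/C_d=\int_{-1}^1(1-z^2)^j\de z$, we obtain
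\begin{equation}\label{eq:pphi}
p=C_d\int_y^1(1-z^2)^j\de z,\qquad\phi=C_d\int_y^1\frac{4y(z-y)}{1-4y(z-y)}(1-z^2)^j\de z.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:interaction} for $d=4,5,6$]
By Newton's theorem, the mean of $r_1^{2-d}$ over $\{r_2=t\}$ is at most $t^{2-d}$. Since $d\ge4$, Jensen's inequality gives $\phi\le1$. Next, $4y(1-y)\le1$ implies $1-4y(z-y)\ge(1-z)/(1-y)$. We also have $\int_y^1(z-y)(1-z)^{j-1}\de z=\frac1j\int_y^1(1-z)^j\de z$ and $\frac12\le j\le\frac32$. Hence \eqref{eq:pphi} yields
\begin{equation}\label{eq:phibound}
\phi\le\frac{4y}j\Big(\frac2{1+y}\Big)^j(1-y)\,p\le8(1-y)\,p.
\end{equation}
Let $R_0=1+\frac14(1-\ell)_+$. For $t\ge R_0$ we have $t-\ell\le5(t-1)$, and therefore
\[
\phi\le\min\big(1,20(t-1)\big)\le\min\big(1,T(t-1)\big)\le\psi.
\]
It remains to treat the case $\ell<1$ and $\ell<R\le R_0$. Let
\[
N(s)=\int_\ell^{\ell+s}p(t)t^{d-3}\de t=\frac1{d\omega_d}\int_{P_1\cap\{r_2<\ell+s\}}r_2^{-2}.
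\]
Consider the homothety of ratio $\tau\in(0,1)$ centred at $\frac12(c_1+c_2)$. It preserves $P_1$, and sends $x\in P_1$ to a point at distance at most $(1-\tau)\ell+\tau r_2(x)\le r_2(x)$ from $c_2$. Thus $N(\tau s)\ge\tau^dN(s)$.

Take $s=R-\ell$ and $R'=\ell+\frac45s\le1$. By \eqref{eq:phibound}, $\int_0^R\phi\,t^{d-3}\de t\le8sN(s)/R'$. On the other hand, $1-t^2\ge1-t/R'$ for $t\le R'$, so
\[
\int_0^R\psi\,t^{d-3}\de t\ge\frac{2T}{R'}\int_0^{4s/5}N(\sigma)\de\sigma\ge\frac{2T}{d+1}\Big(\frac45\Big)^{d+1}\frac{sN(s)}{R'}.
\]
It suffices that $T\ge4(d+1)(5/4)^{d+1}$. The right-hand side is less than $62$, $92$, $134$ respectively, so this follows from Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interaction} for $d=3$]
Now $T>9.5$. For $t>\ell$, with $\zeta=4y(1-y)=1-(2y-1)^2$, formula \eqref{eq:pphi} reads
\begin{equation}\label{eq:phi3}
p=\frac{1-y}2,\qquad\phi=\frac{1-y}2\Big(\frac{-\log(1-\zeta)}\zeta-1\Big).
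\end{equation}
Since $\phi$ is unbounded near $t=2\ell$, we compare both sides of the inequality with a third function. Let $q=2(1-y)^2(2+y)$ for $t>\ell$, and $q=0$ otherwise. It is non-decreasing in $t$.

\emph{Step 1: $\int_0^R\phi\le\int_0^Rq$ for all $R$.} With $v=R/\ell\ge1$, the two integrals are $\ell\,\Gamma(v)$ and $\ell\,Q(v)$, where
\[
\Gamma(v)=\frac{v^2+4}8\log v-\frac{v^2-4}8\log|v-2|-\frac{v-1}4,\qquad Q(v)=4v-3-6\log v-v^{-2}.
\]
For $y\ge\frac35$, the inequality $-\log(1-\zeta)\le\zeta/\sqrt{1-\zeta}$ gives $\phi\le(1-y)^2/(2y-1)\le q$. Hence $\Gamma\le Q$ on $[1,\frac53]$.

On $[\frac53,2]$ both $\Gamma$ and $Q$ are convex, by \eqref{eq:phi3}. The tangent to $Q$ at $\frac53$ takes a value larger than $0.51$ at $v=2$, whereas $\Gamma(2)=\log2-\frac14<0.45$. So this tangent lies between $\Gamma$ and $Q$ on the whole interval.

For $y<\frac12$ we have
\begin{equation}\label{eq:series}
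\phi=y+\frac12\sum_{i\ge2}\frac{(2y)^i}{i+1},
\end{equation}
which decreases in $t$. Thus $Q-\Gamma$ is convex on $[2,\infty)$. At $v=2.1$, that is $y=10/21$, direct evaluation gives
\begin{equation}\label{eq:values}
\Gamma<0.63,\qquad Q>0.72,\qquad1.33<\phi<1.34,\qquad1.35<q<1.36.
\end{equation}
The tangent to $Q-\Gamma$ at this point is therefore positive on $[2,\infty)$. This completes Step 1.

\emph{Step 2: $\int_0^Rq\le\int_0^R\psi$ for $R\le R_1:=\sqrt{1+2/T}$.} For $R\ge\ell$,
\[
\int_0^Rq\de t=6\int_\ell^R\Big(1-\frac\ell t\Big)\Big(1-\frac{t^2}{R^2}\Big)\de t.
\]
As $\psi=T(1-\ell/t)_+(1-t^2)$ for $t\le1$, this settles the case $R\le1$. With $\eta=(1-\ell)_+$, it also shows, by \eqref{eq:Z3}, that
\[
\int_0^1(\psi-q)\de t=2(T-6)Z(\ell)\ge\tfrac76\eta^3.
\]
For $1\le t\le R_1$ we have $\psi\ge T(t-1)$. The derivative of $q$ there is either $0$ or $6y(1-y^2)/t\le\frac52$, and $q(1)=2\eta^2(3-\eta)$. Hence $q-\psi\le q(1)-7(t-1)$, and for $1\le R\le R_1$,
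\[
\int_1^R(q-\psi)\de t\le\frac{q(1)^2}{14}=\tfrac27\eta^4(3-\eta)^2\le\tfrac87\eta^3\le\tfrac76\eta^3.
\]

\emph{Step 3: conclusion.} For $t\ge\max(R_1,\ell)$ we have $\psi=1+y$. By \eqref{eq:values} and monotonicity, $q\le1+y$ for $\ell\le t\le2.1\ell$. So Step 2 extends to $R\le R_2:=\max(R_1,2.1\ell)$, and Step 1 then proves the lemma for these $R$. For $t\ge R_2$, \eqref{eq:series} and \eqref{eq:values} give $\phi\le1+y=\psi$, which covers all larger $R$.
\end{proof}

\section{Flexibility of the spectrum}\label{sec:flex}

In this section $d\ge3$ is arbitrary. We give a continuity criterion in the spirit of \cite[Section 4]{GKL}, and then apply it to four successive modifications of the pair $(\Omega,\mu)$.

\subsection{Continuity of eigenvalues}

\begin{lemma}\label{lem:continuity}
Let $\Omega_j\subset\Omega$ be bounded Lipschitz domains with $|\Omega\setminus\Omega_j|\to0$, and let $\mu_j$, $\mu$ be admissible on $\Omega_j$, $\Omega$ respectively. Assume one of the following.
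\begin{itemize}
\item[\textup{(A)}] There are extension operators $J_j:\RW^{1,2}(\Omega_j)\to\RW^{1,2}(\Omega)$ with $\|\nabla J_jf\|_2\le C\|\nabla f\|_2$. Moreover, $\int u_j^2\de\mu_j\to\int u^2\de\mu$ whenever $u_j\rightharpoonup u$ in $\RW^{1,2}(\Omega)$.
\item[\textup{(B)}] We have $\mu_j=\mu$, and $\Omega_j$ coincides with $\Omega$ in a fixed neighbourhood of $\supp\mu$. Moreover, there is a relatively closed set $Y\subset\Omega$ with $\CH^{d-1}(Y)=0$ such that each compact subset of $\Omega\setminus Y$ lies in $\Omega_j$ for large $j$.
\end{itemize}
Then $\bar\lambda_k(\Omega_j,\mu_j)\to\bar\lambda_k(\Omega,\mu)$ for every $k$.
\end{lemma}

\begin{proof}
Masses and volumes converge. Restricting trial functions gives $\limsup\lambda_k(\Omega_j,\mu_j)\le\lambda_k(\Omega,\mu)$. For the converse, pass to a subsequence realising the lower limit, and take the first $k+1$ orthonormal eigenfunctions $f_j^0,\dots,f_j^k$ of $(\Omega_j,\mu_j)$. Their Dirichlet integrals are bounded.

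Under (A), the forms $\int u^2\de\mu_j$ are uniformly bounded on $\RW^{1,2}(\Omega)$. Poincar\'e's inequality and the normalisation then show that the functions $J_jf^i_j$ are bounded in $\RW^{1,2}(\Omega)$. Along a subsequence they have weak limits $f^i$, which are orthonormal in $\RL^2(\mu)$ by polarisation.

Under (B), the set $\Omega\setminus Y$ is connected. Poincar\'e's inequality and the normalisation bound $f^i_j$ in $\RW^{1,2}_{\mathrm{loc}}(\Omega\setminus Y)$, and in $\RW^{1,2}$ of the part of $\Omega$ near $\supp\mu$. A subsequence converges weakly in these spaces and strongly in $\RL^2(\mu)$. The limits $f^i$ are orthonormal and have square integrable gradient. Closed $\CH^{d-1}$-null sets are removable for Sobolev functions, so $f^i\in\RW^{1,2}(\Omega)$.

In both cases $\mathbf 1_{\Omega_j}\nabla f^i_j\rightharpoonup\nabla f^i$ in $\RL^2(\Omega)$. By lower semicontinuity, the Rayleigh quotient on the span of the $f^i$ is at most $\liminf\lambda_k(\Omega_j,\mu_j)$.
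\end{proof}

Since the trace is compact, (A) holds in particular when $\Omega_j=\Omega$ and the measures are given by uniformly bounded boundary densities converging almost everywhere.

\subsection{Homogenisation with fixed topology}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Each step replaces the current pair by one whose volume and first finitely many normalised eigenvalues are arbitrarily close to the previous ones. All modifications take place in compact subsets of $\CU$. A diagonal argument then gives the theorem. Until the last paragraph, $(\Omega,\mu)$ denotes the current pair.

\emph{Step 1: smoothing.} Let $\Psi_t$ be the flow of a smooth vector field transversal to $\del\Omega$ and pointing inwards. Choose compactly supported vector fields $X_1,\dots,X_N$ spanning the tangent space at each point of $\bar\Omega$. For $z\in\R^N$, let $\Theta_z$ be the time-one flow of $\sum z_iX_i$. For small $t>0$, take a smooth probability density $\chi_t$ supported in $\{|z|<t\}$, so close to $0$ that $\Theta_z\Psi_t(\bar\Omega)\subset\Omega$ on its support. Put
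\[
\mu_t=\int(\Theta_z\Psi_t)_*\mu\ \chi_t(z)\de z.
\]
The maps $z\mapsto\Theta_z(x)$ are submersions near $0$, so $\mu_t$ has a smooth density with compact support in $\Omega\cap\CU$. Suppose that $u_j\rightharpoonup u$ in $\RW^{1,2}(\Omega)$, $t_j\to0$ and $z_j\in\supp\chi_{t_j}$. Then $u_j\circ\Theta_{z_j}\Psi_{t_j}\rightharpoonup u$ as well, and the convergence is strong in $\RL^2(\mu)$. Hence (A) holds, and we may assume that $\mu$ has a density $\beta\in\RC_c^\infty(\Omega)$.

If $\del\Omega$ is not smooth, we exhaust $\Omega$ by smooth domains homeomorphic to it (see \cite[Theorem A.1]{Ver}, and \cite[Section 3.3]{KL} for the Riemannian setting) and apply (B) with $Y=\emptyset$. So we may assume that $\Omega$ is smooth.

\emph{Step 2: perforation.} We follow the idea of \cite{GHL,GL}. Let $S$ be a maximal $\eps$-separated subset of $\supp\beta$, and partition $\supp\beta$ into Borel sets $V_z\subset B(z,\eps)$, $z\in S$. Fix $\delta<\frac14$, and let $\Omega'$ be $\Omega$ with the closures of the balls $B^z=B(z,\delta\eps)$ removed. Let $\mu'$ spread the mass $\mu(V_z)$ uniformly over $\del B^z$, for each $z$. If $f_z$ is the mean of $f$ over $\del B^z$, the $\RL^1$ Poincar\'e and trace inequalities give, after scaling,
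\[
\Big|\mu(V_z)f_z-\int_{V_z}f\de\mu\Big|\le\|\beta\|_\infty\int_{B(z,\eps)}|f-f_z|\le C_\delta\,\eps\int_{B(z,\eps)}|\nabla f|.
\]
The balls $B(z,\eps)$ have bounded overlap. Summing over $z$ with $f=u^2$, we get
\[
\Big|\int u^2\de\mu'-\int u^2\de\mu\Big|\le C'_\delta\,\eps\,\|u\|^2_{\RW^{1,2}(\Omega)}.
\]
The removed volume is $O(\delta^d)$. The balls $B(z,2\delta\eps)$ are disjoint, so harmonic extension into the holes increases the Dirichlet integral by at most a fixed factor. Thus (A) holds when $\delta\to0$ and $\eps=\eps(\delta)\to0$ fast enough.

\emph{Step 3: tubes.} By the observation following Lemma~\ref{lem:continuity}, we may set $\mu'$ equal to zero on a small cap of each sphere $\del B^z$. Join the centre of each cap to $\del\Omega$ by a smooth embedded arc, with interior in $\Omega'$ and orthogonal to the boundary at both ends. The arcs can be taken in $\CU$ by the hypothesis on its components, and pairwise disjoint because $d\ge3$. Remove thin tubular neighbourhoods of the arcs and round the corners, as in \cite{FS19}.

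A ball together with its tube is a regular neighbourhood of an arc with exactly one end on $\del\Omega$. So the resulting domain is diffeomorphic to $\Omega$. The union $Y$ of the arcs misses $\supp\mu'$, and $\CH^{d-1}(Y)=0$ because $d\ge3$. Hence (B) applies as the tubes shrink. We may now assume that $\Omega$ is smooth and that $\mu$ has a bounded density $\beta$ on $\del\Omega$.

\emph{Step 4: oscillation.} This step is a smooth variant of the constructions in \cite{BN,KL}. After approximating $\beta$ and multiplying it by a constant, we may assume that it is smooth and larger than $1$. The function
\[
M(s)=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+s^2\cos^2t}\de t
\]
is a diffeomorphism from $(0,\infty)$ onto $(1,\infty)$, and $M(0)=1$. Let $f$ be a Morse function on $\del\Omega$, and let $\alpha$ be $M^{-1}(\beta)/|\nabla f|$ cut off near the critical points of $f$. After a further approximation, we may assume that $\beta=M(\alpha|\nabla f|)$ with $\alpha$ smooth and non-negative.

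In Fermi coordinates $(x,t)$ near $\del\Omega$, remove from $\Omega$ the layer
\[
0<t\le H_\eps(x):=\eps\,\alpha(x)\big(1+\sin(f(x)/\eps)\big).
\]
The remaining domain $\Omega^\eps$ is smooth and diffeomorphic to $\Omega$. The functions $H_\eps$ are uniformly Lipschitz, so the reflection $t\mapsto2H_\eps(x)-t$ provides the extension operators required in (A). Relative to that of $\del\Omega$, the area element of $\del\Omega^\eps$ is
\[
\beta_\eps=\sqrt{1+\alpha^2|\nabla f|^2\cos^2(f/\eps)}+O(\eps).
\]
Away from its finitely many critical points, $f$ is a local coordinate. Hence $\beta_\eps\to\beta$ weakly-$*$ in $\RL^\infty(\del\Omega)$. Let $u_\eps\rightharpoonup u$ in $\RW^{1,2}(\Omega)$ along a sequence $\eps\to0$. Integration along normal geodesics gives
\[
\Big|\int_{\del\Omega^\eps}u_\eps^2-\int_{\del\Omega}u_\eps^2\beta_\eps\Big|\le C\int_{\Omega\setminus\Omega^\eps}|u_\eps||\nabla u_\eps|\longrightarrow0.
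\]
Also $u_\eps^2\to u^2$ in $\RL^1(\del\Omega)$, so $\int_{\del\Omega^\eps}u_\eps^2\to\int_{\del\Omega}u^2\beta$. Thus (A) holds for the area measures of $\del\Omega^\eps$, and $\bar\sigma_k(\Omega^\eps)\to\bar\lambda_k(\Omega,\mu)$.

Finally, suppose that the original domain is $\widehat\Omega$ with finitely many balls deleted, and that $\CU=\bar\Omega$. In Step 3 we then join all the balls, the original ones included, to $\del\widehat\Omega$. The resulting domains are diffeomorphic to $\widehat\Omega$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
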